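\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bs}{\backslash}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\bnu}{\overline{\nu}}

\begin{document}

\title[Volume entropy of buildings has no negatively curved critical point]{The normalized volume entropy of a hyperbolic building has no negatively curved critical point}
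\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a regular hyperbolic building with at least one thick panel, we consider the metrics which are smooth on apartments and the same on all chambers. We show that no such metric of negative curvature is a critical point of the normalized volume entropy, even in its conformal class. In particular, the hyperbolic metric is never a local minimum. The reason is that the Bowen--Margulis measure, projected to a chamber, fails to be smooth along every thick wall. As a consequence, the theorem of Ledrappier and Lim that this measure does not project to the Liouville measure extends to variable curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a compact piecewise Riemannian complex of dimension $n$. Its {\it volume entropy} is
\[ h(g)=\lim_{r\to\infty}\frac1r \ln \Vol_g B(x,r), \]
where the balls are taken in the universal cover. The product $h(g)\Vol(X,g)^{1/n}$ does not change when $g$ is rescaled, and one would like to know which metrics make it smallest.

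On a closed hyperbolic manifold the minimum is attained by the hyperbolic metric (\cite{Kat} for surfaces, \cite{BCG} in general). Finite graphs with all valences at least three also carry an explicit minimizing metric (\cite{Lim}, see also \cite{KN}). The question is related to the comparison of two invariant measures of the geodesic flow, the Liouville measure and the Bowen--Margulis measure, which is the measure of maximal entropy. If they coincide on a negatively curved manifold, then the metric is a critical point of the normalized entropy (\cite{KKW}). Katok conjectured that they coincide only for locally symmetric metrics. He proved this for surfaces (\cite{Kat}), and a proof in higher dimensions has recently been announced (\cite{OAI}).

For buildings, the subject was taken up by Ledrappier and Lim (\cite{LL}). They expressed the entropy as a pressure on an apartment; see \cite{CI} for a recent analogue for branched coverings. They then proved that, for the hyperbolic metric, the Bowen--Margulis measure of a regular hyperbolic building does not project to the Liouville measure.

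Their theorem leaves two questions. The first, raised in the introduction of \cite{LL}, is whether the two measures can agree for some other metric, in particular for a metric of minimal entropy. The second is whether the hyperbolic metric minimizes the entropy. The result of \cite{LL} has been read as saying that it does not (see the introduction of \cite{CL}). However, the derivative of the entropy sees only the integrals of quadratic forms against the Bowen--Margulis measure, so knowing that two measures on the unit tangent bundle differ does not by itself settle this point.

In this paper we answer both questions in the negative, in every dimension, for all the negatively curved metrics which come from a smooth metric on the model apartment. We show that the two measures already differ after projection to the base.

\subsection{Statements of results}
Let $P$ be a compact Coxeter polyhedron in $\mathbb H^n$, $n\ge2$, let $W$ be its reflection group, and let $\Delta$ be a locally finite regular building with chamber $P$. Thus each panel of type $F$ lies in $q(F)+1$ chambers, where $q(F)\geq 1$ depends only on the face $F$ of $P$. A panel, or the wall which contains it, is {\it thick} if $q(F)\ge2$. {\it We always assume that at least one panel is thick.}

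Let $\A$ be the smooth manifold $\mathbb H^n$ with its action of $W$. We call {\it admissible} any smooth $W$-invariant Riemannian metric $g$ on $\A$. It defines a metric on $\Delta$ for which all apartments are copies of $(\A,g)$. Let $h(g)$ be the volume entropy of $\Delta$ for this metric, and put
\[ \cE(g)=h(g)\Vol(P,g)^{1/n}. \]
Up to a constant factor, this is the normalized entropy of any compact quotient of $\Delta$.

\begin{theo}\label{th:critical}
Let $g$ be an admissible metric of negative curvature. There is a smooth $W$-invariant function $f$ on $\A$ such that
\[ \frac{d}{dt}\Big|_{t=0}\cE(e^{2tf}g)<0 . \]
In particular, neither the hyperbolic metric nor any other admissible metric of negative curvature is a local minimum of $\cE$, even within its conformal class.
\end{theo}

The hypothesis on the thickness is necessary. Without it $\Delta=\A$, and the hyperbolic metric is a minimum by \cite{Kat} and \cite{BCG}.

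Now let $X=\Gamma\bs\Delta$ be a compact quotient by a discrete group of type-preserving automorphisms. Let $m_{BM}$ be the Bowen--Margulis measure on the space $\cG(X)$ of its parametrized geodesics. Reading a germ of geodesic in an apartment gives, as in \cite{LL}, a continuous map $\pi$ from $\cG(X)$ to $\cZ=W\bs T^1\A$ which commutes with the geodesic flows. We lift $\pi_*m_{BM}$ to a $W$-invariant measure on $T^1\A$, and call its image in $\A$ the {\it footpoint measure}. If $m_{BM}$ projected to the Liouville measure, the footpoint measure would be a multiple of the Riemannian volume.

\begin{theo}\label{th:wall}
Let $g$ be an admissible metric of negative curvature and let $H$ be a thick wall of $\A$. There is $\alpha>0$ such that, for every integer $k>2\alpha-1$, the footpoint measure does not have a $C^k$ density on any neighborhood of $H$. If $n\ge3$, it does not have one on any open set which meets $H$. Consequently, $\pi_*m_{BM}$ and the Liouville measure are mutually singular.
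\end{theo}

The exponent $\alpha$ is defined in Section~\ref{ss:rescale}. For example, for the hyperbolic metric on a regular right-angled polygon of side $a$, with constant thickness $q+1$, it is $h(g)-(\ln q)/a$.

\begin{cor}\label{cor:bound}{\rm [Lower bound in variable curvature]}
Let $g$ be an admissible metric of negative curvature, and let $h_L(g)$ be the entropy of the normalized Liouville measure on $\cZ$. Then
\[ h(g)>h_L(g)+\frac{c_n}{\Vol(P,g)}\sum_F \ln q(F)\,\Vol(F,g),\qquad c_n=\frac{\Vol(B^{n-1})}{\Vol(S^{n-1})}, \]
where the sum is over the faces of codimension one of $P$.
\end{cor}

For the hyperbolic metric $h_L=n-1$, and this is the strict inequality of \cite{LL}. (The arXiv version of \cite{LL} has $1$ in place of $c_n$; the constant given by Santal\'o's formula is $c_n$.)

\vspace{.1in}
\noindent\textit{Remark.} We do not determine the infimum of $\cE$. Our results also do not exclude a minimizer whose curvature is not everywhere negative, or one which is not admissible, for instance because it varies from chamber to chamber.
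\vspace{.1in}

To prove Theorem~\ref{th:wall}, we look at the geodesics which stay close to $H$ for a long time. Their signed distance to $H$ is the sum of a decaying term $y_-$ and a growing term $y_+$, and they cross $H$ when $y_-y_+<0$. After rescaling (and averaging, if $n=2$), the distribution of $(y_-,y_+)$ has density $|y_-y_+|^{\alpha-1}$, multiplied by $q=q(H)$ on the two crossing quadrants. The Fourier transform of the distribution of $y_-+y_+$ is then
\[ 2\Gamma(\alpha)^2\,(q+\cos\pi\alpha)\,|\zeta|^{-2\alpha}. \]
A smooth footpoint measure forces this to vanish for $\zeta\neq0$. It does vanish in hyperbolic space, where $q=\alpha=1$, but it cannot when $q\ge2$, whatever the value of $\alpha$.

Section~\ref{s:prelim} contains the background on buildings and Patterson--Sullivan measures. In Section~\ref{s:BM} we describe $\pi_*m_{BM}$ inside one apartment and compute the derivative of the entropy. Section~\ref{s:wall} deals with the rescaling near a wall, and the proofs are completed in Section~\ref{s:proofs}.

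\section{Preliminaries}\label{s:prelim}

We fix an admissible metric $g$, rescaled so that its curvature is at most $-1$, and write $d$ for its distance and $h=h(g)$. The geodesic flow is $\phi_t$. A vector $v\in T^1\A$ has footpoint $p(v)$ and endpoints $v^\pm\in\partial\A$. We write $A\asymp B$ if $C^{-1}B\le A\le CB$. The positive constants $c,C$ may change from line to line.

\subsection{Buildings}
We refer to \cite{Dav} and \cite{Par} for the following facts. Identify $\A$ with an apartment and $P$ with one of its chambers, and let $\rho:\Delta\to\A$ be the retraction centered at $P$. The usual argument with retractions shows that apartments are convex, that $\Delta$ is CAT($-1$), and that $\rho$ maps a ray issuing from a point of $P$ isometrically onto a ray. All the panels of a wall $H'$ of $\A$ have the same thickness $q(H')+1$. The number of chambers which retract onto $wP$ is the product of the $q(H')$ over the walls separating $P$ from $wP$.

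Walls are fixed sets of isometries, so they are totally geodesic. Let $e_{H'}$ be the function on $\A\cup\partial\A$ equal to $\pm1$ on the two sides of $H'$ and to $0$ on $H'\cup\partial H'$, and put
\[ N(x,y)=\frac12\sum_{H'}\ln q(H')\,|e_{H'}(x)-e_{H'}(y)|\qquad(x,y\in\A). \]
This is a $W$-invariant pseudo-distance with $N\le C(1+d)$. It is additive along geodesics, because each $e_{H'}$ is monotone along them. By the count of chambers above, $h$ is the critical exponent of
\begin{equation}\label{eq:series}
\sum_{w\in W}e^{N(o,wo)-s\,d(o,wo)}
\end{equation}
for any $o\in\A$. The same holds for every admissible metric, with the same function $N$.

We fix from now on a thick wall $H$, and put $q=q(H)\ge2$. After moving $H$ by an element of $W$, we may choose the base point $o$ in $H\cap P$. Let $\Lambda$ be the subgroup of $W$ which preserves each side of $H$. It acts cocompactly on $H$. The ray from $o$ to $\eta\in\partial\A$ is denoted by $\g_\eta$.

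\subsection{Weights and shadows}
In this subsection and the next, $(M,G)$ is either $(\A,W)$ or, if $n\ge3$, $(H,\Lambda)$. The sphere $\partial M$ carries the visual distance seen from $o$. The {\it shadow} $O_R(y)$ is the set of $\eta\in\partial M$ such that $\g_\eta$ meets the closed ball $B(y,R)$.

\begin{defi}{\rm [weight]}
A {\rm weight} is a $G$-invariant function $\Phi$ on $M\times M$ such that, for some constant $C_\Phi$,
\begin{align*}
|\Phi(x,z)-\Phi(x,y)-\Phi(y,z)|&\le C_\Phi\quad\text{for } y\in[x,z],\\
|\Phi(x,y)-\Phi(x',y')|&\le C_\Phi\,(1+d(x,x')+d(y,y')).
\end{align*}
It is {\rm normalized} if the series $\sum_{z\in Go}e^{\Phi(o,z)-s\,d(o,z)}$ has critical exponent $0$.
\end{defi}

The next lemma is the Patterson--Sullivan construction in its coarse form; compare \cite{Coo} and \cite[Section 2]{CT}.

\begin{lem}\label{lem:shadow}
Let $\Phi$ be a normalized weight. There is a $G$-quasi-invariant probability measure $\sigma$ on $\partial M$ such that, for all large $R$,
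\begin{align}
\sigma(\la E)&\asymp e^{\Phi(o,\la o)}\sigma(E)&&\text{if }\la\in G\text{ and }\la E\subset O_R(\la o),\label{eq:qc}\\
\sigma(O_R(y))&\asymp e^{\Phi(o,y)}&&\text{for }y\in M.\label{eq:shadow}
\end{align}
The threshold for $R$ and the constants depend on $\Phi$ only through $C_\Phi$. The measure $\sigma$ is doubling, has full support and has no atoms.
\end{lem}

\begin{proof}
Let $\sigma$ be a weak limit, as $s\downarrow0$, of the probability measures proportional to $\sum_{z\in Go}e^{\Phi(o,z)-s\,d(o,z)}\delta_z$. If the series converges at $0$, we insert Patterson's slowly increasing factor. Compare the masses of $z$ and $\la z$. The difference $\Phi(o,\la z)-\Phi(\la o,\la z)$ is bounded in terms of $\la$ and $C_\Phi$, and it equals $\Phi(o,\la o)+O(1)$ when $[o,\la z]$ meets $B(\la o,R+1)$. This gives the quasi-invariance and \eqref{eq:qc}.

A set of small enough diameter is moved off itself by one of finitely many fixed elements of $G$, so its measure is at most $1-c$. The complement of $\la^{-1}O_R(\la o)$ has diameter $O(e^{-R})$. Hence \eqref{eq:qc} gives \eqref{eq:shadow} for $y=\la o$, and then for all $y$ by cocompactness. The ball of center $\eta$ and radius $e^{-t}$ lies between the shadows $O_R(\g_\eta(t\pm C))$. Thus $\sigma$ has full support and is doubling, and a doubling measure on a sphere has no atoms.
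\end{proof}

\subsection{Density points}
The Vitali covering theorem and the Lebesgue differentiation theorem hold for doubling measures (\cite[Chapter 1]{Hei}). We say that $\la_j\in G$ {\it follows} $\eta$ if $\la_jo$ tends to $\eta$ at bounded distance from $\g_\eta$. By cocompactness, every $\eta$ is followed by some sequence.

\begin{lem}\label{lem:zoom}
Let $\sigma$ be as in Lemma~\ref{lem:shadow}.
\begin{enumerate}
\item Let $F$ be a Borel map from $\partial M$ to a separable metric space. For $\sigma$-almost every $\eta$ and every sequence $\la_j$ which follows $\eta$, the maps $F\circ\la_j$ converge in measure to the constant $F(\eta)$. In particular $\sigma$ is ergodic.
\item If a wall $H'$ does not contain $M$, then $\sigma(\partial M\cap\partial H')=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For almost every $\eta$ and every $\e>0$, the set $E$ where $F$ is at distance more than $\e$ from $F(\eta)$ has density zero at $\eta$. So its proportion in $O_R(\la_jo)$ tends to zero, for each large $R$. By \eqref{eq:qc}, $\sigma(\la_j^{-1}E\cap\la_j^{-1}O_R(\la_jo))\to0$. The complement of $\la_j^{-1}O_R(\la_jo)$ has diameter $O(e^{-R})$, hence uniformly small measure when $R$ is large. Therefore $\sigma(\la_j^{-1}E)\to0$.

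(2) Otherwise (1) gives $\eta\in\partial H'$, and $\la_j$ following $\eta$, with $\sigma(\partial M\cap\la_j^{-1}\partial H')\to1$. The walls $\la_j^{-1}H'$ meet a fixed ball, so there are finitely many of them. The boundary of one of them has full measure and thus contains $\partial M$. It follows that $M\subset H'$.
\end{proof}

\section{Bowen--Margulis measure and the derivative of volume entropy}\label{s:BM}

\subsection{The Bowen--Margulis measure seen in an apartment}\label{ss:BM}
By \eqref{eq:series}, $\Phi=N-hd$ is a normalized weight on $\A$. Let $\nu$ be the measure on $\partial\A$ constructed in Lemma~\ref{lem:shadow}. It gives no mass to the boundaries of walls. For $\eta$ outside these boundaries, the limit
\[ b_\eta(x,y)=\lim_{z\to\eta}\big(\Phi(x,z)-\Phi(y,z)\big) \]
exists. It involves only the finitely many walls with $e_{H'}(x)\ne e_{H'}(y)$. The ratio of masses in the proof of Lemma~\ref{lem:shadow} is therefore bounded and extends continuously at $\nu$-almost every point, and we get the exact relation
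\begin{equation}\label{eq:conformal}
\nu(wE)=\int_E e^{b_\eta(w^{-1}o,o)}\,d\nu(\eta)\qquad(w\in W).
\end{equation}
In particular, $\nu$ is invariant under the reflection in $H$. Put
\[ D(\xi,\eta)=\lim_{x\to\xi,\,z\to\eta}\exp\big(\Phi(x,z)-\Phi(o,x)-\Phi(o,z)\big). \]
The contribution of $-hd$ to $\ln D$ is $2h$ times the Gromov product, which is continuous for $\xi\neq\eta$. The contribution of a wall $H'$ is
\[ \tfrac12\ln q(H')\big(|e_{H'}(\xi)-e_{H'}(\eta)|-|e_{H'}(o)-e_{H'}(\xi)|-|e_{H'}(o)-e_{H'}(\eta)|\big), \]
and we use this expression to define $D$ for all $\xi\ne\eta$. It vanishes if $H'$ is farther from $o$ than the geodesic $(\xi,\eta)$ is. For $H'=H$, it is $0$ if $\xi,\eta$ are on opposite sides and $-\ln q$ if they are on the same side. Hence
\begin{equation}\label{eq:jump}
D(\xi,\eta)=\begin{cases} q\,D_0(\xi,\eta)&\text{if $\xi,\eta$ are on opposite sides of $H$,}\\ D_0(\xi,\eta)&\text{if they are on the same side.}\end{cases}
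\end{equation}
Here $D_0$ is symmetric, $\ln D_0$ is locally bounded on $\{\xi\ne\eta\}$, and $D_0$ is continuous at $(\xi,\eta)$ unless $\xi$ or $\eta$ lies in the boundary of a wall other than $H$.

In the Hopf coordinates $v=(v^-,v^+,t)$, define
\[ d\tmu(v)=D(v^-,v^+)\,d\nu(v^-)\,d\nu(v^+)\,dt . \]
This Radon measure on $T^1\A$ is invariant under the flow, and under $W$ by \eqref{eq:conformal}. Let $\mu$ be the corresponding probability measure on $\cZ$.

\begin{lem}\label{lem:generic}
For $\nu$-almost every $\eta$, the image in $\cZ$ of every ray ending at $\eta$ is equidistributed with respect to $\mu$. In particular $\mu$ is ergodic.
\end{lem}

\begin{proof}
For a continuous function on $\cZ$, the upper and lower limits of its averages along a ray depend only on the endpoint, and are $W$-invariant. By Lemma~\ref{lem:zoom} they are constant $\nu$-almost everywhere. By Birkhoff's theorem both constants equal the integral with respect to $\mu$. We apply this to a countable dense set of functions.
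\end{proof}

\begin{prop}\label{prop:BM}
For every compact quotient $X$ of $\Delta$, we have $\pi_*m_{BM}=\mu$.
\end{prop}

\begin{proof}
Let $m_o$ be the Patterson--Sullivan measure on $\partial\Delta$. The shadow of a chamber at distance $t$ from $o$ has $m_o$-measure $O(e^{-ht})$, and the lift of $m_{BM}$ is equivalent to $m_o\otimes m_o\otimes dt$ (\cite[Chapter 1]{Ro}). The set $\rho^{-1}O_R(y)$ is covered by the shadows of the chambers whose retraction meets $B(y,R)$, and there are $O(e^{N(o,y)})$ of them. Thus $\rho_*m_o(O_R(y))\le C\nu(O_R(y))$, and $\rho_*m_o\le C\nu$ by a covering argument.

The ray from $o$ to a point of $\partial\Delta$ has the same image in $\cZ$ as its retraction. By Lemma~\ref{lem:generic}, $m_{BM}$-almost every geodesic is therefore asymptotic to a ray whose image is equidistributed for $\mu$. Integrating the time averages gives the result.
\end{proof}

From now on we work with $\tmu$, and no compact quotient is needed. The footpoint measure is a multiple of $p_*\tmu$.

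\subsection{First variation of volume entropy}
The following formula is the analogue of the one in \cite{KKW} for manifolds.

\begin{prop}\label{prop:variation}
For every smooth $W$-invariant function $f$ on $\A$,
\[ \frac{d}{dt}\Big|_{t=0}\ln\cE(e^{2tf}g)=\frac1{\Vol(P)}\int_Pf\,d\Vol-\int_\cZ f\circ p\;d\mu . \]
\end{prop}

\begin{proof}
The first term is the derivative of $\frac1n\ln\Vol(P)$. Let $d_t$ and $h_t=h+O(t)$ be the distance and the entropy of $g_t=e^{2tf}g$, and let $\bar f=\int f\circ p\,d\mu$. We have to show that $(h_t-h)/t\to-h\bar f$.

A minimizing $g_t$-geodesic $\beta$ from $x$ to $y$ has, with respect to $g$, geodesic curvature $O(t)$ and length $(1+O(t))d(x,y)$. At a point of $\beta$ where the distance $r$ to the $g$-geodesic line through $x$ and $y$ is maximal, Hessian comparison gives $\tanh r=O(t)$. The projection of $\beta$ onto this line thus moves points by $O(t)$; it is $1$-Lipschitz and covers $[x,y]$. Hence the integrals of $f$ along $\beta$ and along $[x,y]$ differ by $O(t)d(x,y)$. Using $\beta$ for the lower bound and $[x,y]$ for the upper bound, we obtain
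\begin{equation}\label{eq:dt}
d_t(x,y)=d(x,y)+t\int_{[x,y]}f+O(t^2)\,d(x,y).
\end{equation}

Since $\beta$ passes within $O(t)$ of each point of $[x,y]$, the function $N-h_td_t$ is a normalized weight on $(\A,g)$, with a constant independent of $t$ for small $t$. Let $\nu_t$ be its measure. For $T>0$, cover $\partial\A$ with bounded multiplicity by shadows $O_R(y)$ with $d(o,y)=T$. By \eqref{eq:shadow}, $\nu_t(O_R(y))\asymp e^{hT-h_td_t(o,y)}\nu(O_R(y))$. Summing, we get
\[ \int\exp\big(hT-h_t\,d_t(o,\g_\eta(T))\big)\,d\nu(\eta)\asymp1 \]
uniformly in $t$ and $T$. Fix $L>0$, take $T=L/|t|$ and let $t\to0$. By \eqref{eq:dt}, Lemma~\ref{lem:generic} and bounded convergence, the integral is $(1+o(1))\exp\big((h-h_t-th\bar f)T\big)$. Therefore
\[ \limsup_{t\to0}\Big|\frac{h_t-h}t+h\bar f\Big|\le\frac CL, \]
and $L$ is arbitrary.
\end{proof}

\section{Geodesics close to a wall}\label{s:wall}

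\subsection{Normal coordinates}
Let $u$ be the signed distance to $H$, regarded also as a function on $T^1\A$. A dot denotes the derivative along the geodesic flow. Since $H$ is totally geodesic, $\ddot u$ vanishes where $u=0$. So $\ddot u=Ku$ for a smooth function $K$ on $T^1\A$. On $T^1H=\{u=\dot u=0\}$, the number $-K(v)$ is the curvature of the plane spanned by $v$ and the normal to $H$, so $K>0$ there. Choose a smooth positive function $\widetilde K$, invariant under $\Lambda$ and under $v\mapsto-v$, equal to $K$ near $T^1H$ and to $1$ outside a $\Lambda$-cocompact set.

On each orbit, let $U$ be the bounded positive solution of the Riccati equation $\dot U=U^2-\widetilde K$. It lies between $(\min\widetilde K)^{1/2}$ and $(\max\widetilde K)^{1/2}$. Subtracting the equations on two orbits gives
\[ |U(v)-U(v')|\le\int_0^\infty e^{-ct}\,|\widetilde K(\phi_tv)-\widetilde K(\phi_tv')|\,dt, \]
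so $U$ is H\"older continuous. All its derivatives along the flow are continuous and bounded.

Let $\kappa(x,y)$ be the integral of $U$ along the oriented segment $[x,y]$. Then $\kappa\asymp d$, and $\kappa$ is $\Lambda$-invariant. As for any bounded H\"older potential (\cite[Chapter 3]{PPS}), $\kappa$ satisfies on $\A$ the two inequalities in the definition of a weight, and the limits
\begin{align*}
\kappa_\eta(x,y)&=\lim_{z\to\eta}\big(\kappa(x,z)-\kappa(y,z)\big),\\
(\xi|\eta)_\kappa&=\lim_{x\to\xi,\,z\to\eta}\big(\kappa(x,o)+\kappa(o,z)-\kappa(x,z)\big)\qquad(\xi\neq\eta)
\end{align*}
exist and are continuous. Since $U\ge c$, we have $(\xi|\eta)_\kappa\to+\infty$ as $\eta\to\xi$.

Define
\[ \Theta=\dot u+Uu,\qquad V(v)=U(v)+U(-v),\qquad Y_\pm(v)=\Theta(\pm v)/V(v). \]
Then $Y=(Y_-,Y_+)$ satisfies
\[ u=Y_-+Y_+,\qquad |Y|\asymp|u|+|\dot u|. \]
Fix $\delta>0$ so small that $\widetilde K=K$ on $\cN=\{v:|\Theta(\pm v)|\le2\delta\}$. As long as $\phi_tv\in\cN$,
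\begin{equation}\label{eq:Theta}
\frac d{dt}\Theta(\pm\phi_tv)=\pm\,U(\pm\phi_tv)\,\Theta(\pm\phi_tv).
\end{equation}
Finally, let $\theta(\eta)$ be the value of $\Theta$ at the initial vector of $\g_\eta$. It is the sine of the angle between $\g_\eta$ and $H$. It vanishes exactly on $\partial H$, and its sign gives the side of $\eta$.

\begin{lem}\label{lem:normal}
\begin{enumerate}
\item Let $z$ be a point of $\g_\eta$. If $|\theta(\eta)|e^{\kappa(o,z)}\le\delta$, then $|u(z)|\le C$. If $|u(z)|\le R$, then $|\theta(\eta)|e^{\kappa(o,z)}\le C_R$.
\item If $v$ tends to $T^1H$, with $p(v)$ bounded and $v^+\notin\partial H$, then
\[ \Theta(v)=(1+o(1))\,e^{\kappa_{v^+}(o,p(v))}\,\theta(v^+). \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $0<\theta(\eta)<\delta$; negative values are treated in the same way. At the initial vector of $\g_\eta$ we have $\Theta(\pm v)=\pm\theta(\eta)$. By \eqref{eq:Theta}, the ray stays in $\cN$ up to the time $T(\eta)$ defined by
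\begin{equation}\label{eq:exit}
|\theta(\eta)|\,e^{\kappa(o,\g_\eta(T(\eta)))}=\delta .
\end{equation}
This gives the first assertion. At time $T(\eta)$ we have $\Theta(v)=\delta$ and $\Theta(-v)<0$, that is, $\dot u+U(v)u=\delta$ and $\dot u>U(-v)u$. Hence $\dot u\ge c$. By convexity $u\ge c\,(t-T(\eta))$ afterwards, which gives the second assertion. If $\theta(\eta)=0$ there is nothing to prove, and if $|\theta(\eta)|\ge\delta$ we use $|u|\ge\delta t$.

(2) Let $v_j$ converge to a vector of $T^1H$, and put $\eta_j=v_j^+$. Then $\theta(\eta_j)\to0$ and $T_j=T(\eta_j)\to\infty$. There are bounded numbers $s_j$ such that $\phi_{t+s_j}v_j$ is within $Ce^{-t}$ of $\dot\g_{\eta_j}(t)$ for $t\ge0$. For large $j$, the orbit of $v_j$ stays in $\cN$ up to time $T_j+s_j$. Indeed, after a fixed time this follows from the uniform continuity of $\Theta$ near $\cN$, and before that time from the convergence of $v_j$. By uniform continuity again, the ratio of $\Theta(\phi_{T_j+s_j}v_j)$ to $\Theta(\dot\g_{\eta_j}(T_j))=\pm\delta$ tends to $1$. So \eqref{eq:Theta} gives
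\[ \frac{\Theta(v_j)}{\theta(\eta_j)}=(1+o(1))\exp\Big(\int_0^{T_j}U(\dot\g_{\eta_j}(t))\,dt-\int_0^{T_j+s_j}U(\phi_tv_j)\,dt\Big). \]
As $U$ is H\"older continuous, the exponent is $\kappa_{\eta_j}(o,p(v_j))+O(e^{-cT_j})$.
\end{proof}

\subsection{Rescaled measures}\label{ss:rescale}
We first define a number $\alpha$ and a probability measure $\sigma$ on $\partial H$ such that
\begin{equation}\label{eq:sigma}
\sigma(O_R(z))\asymp e^{(N-hd+\alpha\kappa)(o,z)}\quad(z\in H),\qquad \sigma(\partial H')=0\quad(H'\ne H).
\end{equation}
If $n\ge3$, there is a unique $\alpha$ for which the weight $N-hd+\alpha\kappa$ on $(H,\Lambda)$ is normalized, because $\kappa\asymp d$. We take the measure given by Lemma~\ref{lem:shadow}, and use Lemma~\ref{lem:zoom}(2).

If $n=2$, the group $\Lambda$ contains a translation $\la_0$ of the line $H$. The derivative of $\ln V$ along the flow is $U(v)-U(-v)$, so
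\[ \ell:=\kappa(o,\la_0o)=\kappa(\la_0o,o). \]
We choose $\alpha$ so that $(N-hd+\alpha\kappa)(o,\la_0o)=0$, and give mass $1/2$ to each point of $\partial H$. Both sides of the first relation in \eqref{eq:sigma} are then $\asymp1$. If a wall $H'$ shares an endpoint with $H$, then $\la_0^jH'$ meets a fixed ball for infinitely many $j$. So a power of $\la_0$ preserves $H'$, and $H'=H$.

For the hyperbolic metric $\kappa=d$ on $H$. In that case $\alpha$ is the difference between the critical exponents of the series \eqref{eq:series} over $W$ and over $\Lambda$.

\begin{lem}\label{lem:mass}
We have $\alpha>0$, and $\nu\{|\theta|\le\e\}\asymp\e^\alpha$ for $0<\e\le1$. Every weak limit of $\e^{-\alpha}\nu|_{\{|\theta|\le\e\}}$ as $\e\to0$ lies between $C^{-1}\sigma$ and $C\sigma$.
\end{lem}

\begin{proof}
Let $\e$ be small and let $Z_\e$ be a maximal $1$-separated subset of $\{z\in H:\kappa(o,z)=\ln(1/\e)\}$. Consider the shadows $O_R(z)\subset\partial\A$, $z\in Z_\e$, for a fixed large $R$. Their multiplicity is bounded, since $U\geq c$, and their diameters tend to zero with $\e$.

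If $|\theta(\eta)|\le\e$, the point $z'$ of $\g_\eta$ with $\kappa(o,z')=\ln(\delta/\e)$ is at bounded distance from $H$ by Lemma~\ref{lem:normal}(1), hence from $Z_\e$. So these shadows cover $\{|\theta|\le\e\}$, and in particular $\partial H$. By the same lemma they are contained in $\{|\theta|\le C\e\}$. By \eqref{eq:shadow} and \eqref{eq:sigma},
\[ \nu(O_R(z))\asymp e^{(N-hd)(o,z)}\asymp\e^\alpha\sigma(O_R(z))\qquad(z\in Z_\e). \]
Summing over $z$ against a nonnegative continuous function gives both estimates. Finally $\alpha>0$ because $\nu(\partial H)=0$.
\end{proof}

Let $\nu^\e$ be the image of $\e^{-\alpha}\nu$ in $\partial\A\times\R$ under $\eta\mapsto(\eta,\theta(\eta)/\e)$. By Lemma~\ref{lem:mass}, this family is relatively compact in the vague topology. Let $\cK$ be the set of its limits as $\e\to0$. By the same lemma, each $\bnu\in\cK$ is carried by $\partial H\times\R$ and disintegrates as
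\begin{equation}\label{eq:disint}
d\bnu(\eta,y)=d\bnu_\eta(y)\,d\sigma(\eta),\qquad \bnu_\eta([-r,r])\asymp r^\alpha\quad(r>0).
\end{equation}
The measures $\bnu_\eta$ have no atom at $0$. They are even, since $\nu$ is invariant under the reflection in $H$.

For a measure on $\R$ or on $\partial\A\times\R$, let $S_a$ denote $e^{\alpha a}$ times the push-forward by $y\mapsto e^ay$. The even measures on $\R\setminus\{0\}$ fixed by all the $S_a$ are the multiples of $|y|^{\alpha-1}dy$. Since $S_a\nu^\e=\nu^{e^{-a}\e}$, the set $\cK$ is invariant under $S_a$. We postpone the proof of the following statement to Section~\ref{ss:homog}.

\begin{prop}\label{prop:homog}
Let $\bnu\in\cK$. If $n=2$, then $S_\ell\bnu=\bnu$. If $n\ge3$, then $\bnu_\eta$ is a positive multiple of $|y|^{\alpha-1}dy$ for $\sigma$-almost every $\eta$.
\end{prop}

\section{The footpoint measure and a lower bound}\label{s:proofs}

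\subsection{An oscillatory integral}
Fix $\psi(z)=\int\Psi(\zeta)e^{i\zeta z}d\zeta$, where $\Psi\ge0$ is smooth, even, not identically zero, and compactly supported in $\R\setminus\{0\}$. The function $\psi$ has Schwartz primitives of all orders. For $\chi\in C_c^\infty(\A)$, put
\[ I(\e)=\int\chi(p(v))\,\psi(u(v)/\e)\,d\tmu(v). \]
Suppose that $p_*\tmu$ has a $C^k$ density near $\supp\chi$. Integrating first over the level sets of $u$, we get $I(\e)=\int\psi(u/\e)\beta(u)\,du$ with $\beta\in C^k_c(\R)$, and $k$ integrations by parts give $I(\e)=O(\e^{k+1})$. Thus
\begin{equation}\label{eq:smooth}
\e^{-2\alpha}I(\e)\to0\quad\text{if $p_*\tmu$ has a $C^k$ density near $\supp\chi$ and $k>2\alpha-1$.}
\end{equation}

We now compute the same quantity from the rescaled measures. Let $\omega$ be a smooth even function equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $y=(y_-,y_+)$ and $L\ge1$, put
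\[ F_L(y)=\psi(y_-+y_+)\,\omega(y_-/L)\,\omega(y_+/L),\qquad Q(y)=\begin{cases}q&\text{if }y_-y_+<0,\\1&\text{otherwise.}\end{cases} \]
Put $a(v)=\kappa_{v^+}(o,p(v))-\ln V(v)$, and define a measure on $T^1H$ by
\[ dm_H(v)=e^{-\alpha(a(v)+a(-v))}\,D_0(v^-,v^+)\,d\sigma(v^-)\,d\sigma(v^+)\,dt . \]
For $\bnu\in\cK$, let
\[ J_L(\bnu)=\int_{T^1H}\chi(p(v))\Big(\int_{\R^2}QF_L\;d\big(S_{a(-v)}\bnu_{v^-}\otimes S_{a(v)}\bnu_{v^+}\big)\Big)dm_H(v). \]

\begin{prop}\label{prop:limit}
If $\e_j\to0$ and $\nu^{\e_j}\to\bnu$, then
\[ \limsup_{j\to\infty}\big|\e_j^{-2\alpha}I(\e_j)-J_L(\bnu)\big|\le C/L, \]
where $C$ is independent of $L$ and $\bnu$.
\end{prop}

\begin{proof}
All the vectors considered lie in the compact set $p^{-1}(\supp\chi)$, and we discard the null set of those with an endpoint in $\partial H$. By Lemma~\ref{lem:normal}(2),
\begin{equation}\label{eq:Y}
Y_\pm(v)=(1+o(1))\,e^{a(\pm v)}\,\theta(v^\pm)
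\end{equation}
uniformly as $v$ tends to $T^1H$. The latter happens exactly when $Y(v)\to0$, and also exactly when both $\theta(v^\pm)\to0$. With Lemma~\ref{lem:mass}, this gives
\begin{equation}\label{eq:tube}
\tmu\{v:p(v)\in\supp\chi,\ |Y(v)|\le r\}\le Cr^{2\alpha}\qquad(r>0).
\end{equation}
Let $\Omega_r=\omega(Y_-/r)\,\omega(Y_+/r)$. We split $I(\e)$ according to
\[ 1=\Omega_{L\e}+\sum_{r=2^iL\e,\ i\ge0}(\Omega_{2r}-\Omega_r). \]

The first term contributes $\int(\chi\circ p)\,F_L(Y/\e)\,d\tmu$. By \eqref{eq:Y} and \eqref{eq:tube}, for fixed $L$ we may replace $Y_\pm$ by $e^{a(\pm v)}\theta(v^\pm)$ at the cost of an error $o(\e^{2\alpha})$. By \eqref{eq:jump}, the resulting integral is $\e^{2\alpha}$ times
\[ \int\chi(p(v))\,F_L\big(e^{a(-v)}y_-,e^{a(v)}y_+\big)\,Q(y)\,D_0(v^-,v^+)\,d\nu^\e(v^-,y_-)\,d\nu^\e(v^+,y_+)\,dt . \]
The integrand is bounded and compactly supported. By \eqref{eq:sigma} and \eqref{eq:disint}, it is continuous almost everywhere for $\bnu\otimes\bnu\otimes dt$. So this integral tends to $J_L(\bnu)$ along $\e_j$.

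Now fix an integer $m\ge2\alpha+1$ and let $r\ge\e$. The function $A=(\chi\circ p)(\Omega_{2r}-\Omega_r)$ is supported where $c_1r\le\max(|u|,|\dot u|)\le Cr$, for some $c_1>0$. We claim that
\begin{equation}\label{eq:dyadic}
\Big|\int A\,\psi(u/\e)\,d\tmu\Big|\le C(\e/r)^m\,r^{2\alpha}.
\end{equation}
Let $B=A\,\omega(4u/(c_1r))$. On the support of $A-B$ we have $|u|\ge c_1r/4$, so the bound for $A-B$ follows from the decay of $\psi$ and \eqref{eq:tube}.

On the support of $B$ we have $|\dot u|\ge c_1r$. Since $\ddot u=Ku$, every derivative of $u$ or $Y_\pm$ along the flow is a combination of $u$ and $\dot u$ with bounded coefficients, hence is $O(r)$ there. Therefore each derivative of $B$ and of $r/\dot u$ along the flow is bounded on the support of $B$, independently of $r$. Let $\psi_1$ be the Schwartz primitive of $\psi$. The invariance of $\tmu$ under the flow gives
\[ \int B\,\psi(u/\e)\,d\tmu=-\frac\e r\int B_1\,\psi_1(u/\e)\,d\tmu,\qquad B_1=\frac d{dt}\Big|_{t=0}\Big(\frac{rB}{\dot u}\Big)\circ\phi_t . \]
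The function $B_1$ has the same properties as $B$. After $m$ such steps, \eqref{eq:tube} gives \eqref{eq:dyadic}. The sum of these bounds over $r=2^iL\e$ is at most $CL^{2\alpha-m}\e^{2\alpha}\le C\e^{2\alpha}/L$.
\end{proof}

The next lemma is the only place where we use that $H$ is thick.

\begin{lem}\label{lem:fourier}
As $L\to\infty$, the numbers $I_L=\int_{\R^2}Q(y)F_L(y)\,|y_-y_+|^{\alpha-1}dy$ converge to
\[ I_\infty=2\Gamma(\alpha)^2\,(q+\cos\pi\alpha)\int\Psi(\zeta)\,|\zeta|^{-2\alpha}d\zeta\;>\;0. \]
\end{lem}

\begin{proof}
By the classical formula for the Fourier transform of $y^{\alpha-1}\mathbf 1_{y>0}$,
\[ \int_0^\infty y^{\alpha-1}e^{\pm i\zeta y}\,\omega(y/L)\,dy\;\longrightarrow\;\Gamma(\alpha)\,e^{\pm i\pi\alpha/2}\,\zeta^{-\alpha} \]
uniformly for $\zeta$ in compact subsets of $(0,\infty)$. Insert the definition of $\psi$ in $I_L$ and integrate over each quadrant. In the limit, the two quadrants where $y_-y_+>0$ give $\Gamma(\alpha)^2e^{\pm i\pi\alpha}|\zeta|^{-2\alpha}$, and each of the other two gives $q\,\Gamma(\alpha)^2|\zeta|^{-2\alpha}$. The sum is positive since $q\ge2$.
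\end{proof}

\subsection{Proof of Theorem~\ref{th:wall} in dimension two}
Suppose that $p_*\tmu$ has a $C^k$ density on a neighborhood of $H$, with $k>2\alpha-1$. By \eqref{eq:smooth} and Proposition~\ref{prop:limit}, for every $\chi$ supported in this neighborhood,
\begin{equation}\label{eq:small}
|J_L(\bnu)|\le C/L\qquad\text{for all }\bnu\in\cK\text{ and }L\ge1.
\end{equation}
Let $v_t=\phi_tv_0$ be the unit tangent vectors of $H$, oriented from $\xi$ to $\eta$. The functions $a(\pm v_t)$ are smooth in $t$, and $\tau(t)=a(v_t)-a(-v_t)$ satisfies $\tau'(t)=V(v_t)\ge c$. Take $\chi_0\in C_c^\infty(\R)$ with $\sum_{j\in\mathbb Z}\chi_0(\cdot+j\ell)=1$, and choose $\chi$ so that on $H$
\[ \chi(p(v_t))=e^{\alpha(a(v_t)+a(-v_t))}\,\tau'(t)\,\chi_0(\tau(t)). \]

Fix $\bnu\in\cK$. The two orientations of $H$ contribute equally to $J_L$, and $S_\ell\bnu=\bnu$ by Proposition~\ref{prop:homog}. Taking $\tau$ as the variable, we find
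\[ \int_0^\ell J_L(S_s\bnu)\,ds=\frac{D_0(\xi,\eta)}2\int_0^\ell\!\!\int_0^\ell\Big(\int_{\R^2}QF_L\;d(S_s\bnu_\xi\otimes S_{s+\tau}\bnu_\eta)\Big)d\tau\,ds . \]
The measures $\int_0^\ell S_s\bnu_\xi\,ds$ and $\int_0^\ell S_s\bnu_\eta\,ds$ are even, nonzero and fixed by all the $S_a$. So they are positive multiples of $|y|^{\alpha-1}dy$, and the right-hand side is a fixed positive multiple of $I_L$. By Lemma~\ref{lem:fourier} it does not tend to zero. This contradicts \eqref{eq:small}, since $S_s\bnu\in\cK$.

\subsection{The proof in higher dimensions}
Let $n\geq3$, and let $\chi\ge0$ be any function in $C_c^\infty(\A)$ which is positive at some point of $H$. Fix $\bnu\in\cK$. By Proposition~\ref{prop:homog} and \eqref{eq:disint}, $\bnu_\eta=\beta(\eta)|y|^{\alpha-1}dy$ with $\beta\asymp1$. Hence
\[ J_L(\bnu)=I_L\int_{T^1H}\chi(p(v))\,\beta(v^-)\beta(v^+)\,dm_H(v), \]
and the integral is positive because $\sigma$ has full support. By Proposition~\ref{prop:limit} and Lemma~\ref{lem:fourier}, $\e^{-2\alpha}I(\e)$ has a positive limit along a sequence $\e_j\to0$. By \eqref{eq:smooth}, $p_*\tmu$ has no $C^k$ density near $\supp\chi$ when $k>2\alpha-1$.

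In all dimensions, it follows that $\mu$ is not the Liouville measure. Both measures are ergodic, so they are mutually singular. With Proposition~\ref{prop:BM}, this proves Theorem~\ref{th:wall}. \qed

\subsection{Proofs of Theorem~\ref{th:critical} and Corollary~\ref{cor:bound}}

\begin{proof}[Proof of Theorem~\ref{th:critical}]
Suppose that the derivative in Proposition~\ref{prop:variation} vanishes for every $f$. Then the $W$-invariant measure $p_*\tmu$ is a multiple of the Riemannian volume, whereas we have just shown that it has no smooth density. So the derivative is nonzero for some $f$, and it is negative for $f$ or for $-f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
Let $m_L$ be the normalized Liouville measure on $\cZ$, and let $\vartheta$ be the visual measure at $o$. Let $J^u$ be the infinitesimal rate of expansion of unstable volume. Then $\int J^u\,dm_L=h_L(g)$, and $\vartheta(O_R(y))\asymp\exp(-\int_{[o,y]}J^u)$ (\cite[Chapter 7]{PPS}). In particular $\vartheta$ is doubling.

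By the absolute continuity of the stable foliation, a set $E\subset\partial\A$ is $\vartheta$-null exactly when $\{v:v^+\in E\}$ is Liouville-null. So the ray $\g_\eta$ is equidistributed for $m_L$, for $\vartheta$-almost every $\eta$. As $\mu\ne m_L$, Lemma~\ref{lem:generic} shows that $\nu$ and $\vartheta$ are mutually singular. By differentiation of measures, the ratio of the $\nu$-measure to the $\vartheta$-measure of $O_R(\g_\eta(T))$ tends to $0$ for $\vartheta$-almost every $\eta$. By \eqref{eq:shadow}, for $m_L$-almost every $v$,
\[ N(p(v),p(\phi_Tv))+\int_0^TJ^u(\phi_tv)\,dt-hT\;\longrightarrow\;-\infty . \]
For integer $T$, this is a Birkhoff sum of a bounded function under $\phi_1$. An integrable function whose Birkhoff sums tend to $-\infty$ almost everywhere has a negative integral (\cite{Kes}). Thus
\[ h>h_L(g)+\int N(p(v),p(\phi_1v))\,dm_L(v). \]
By Santal\'o's formula, the Liouville flux entering $P$ through a face $F$ is $\Vol(F)$ times the integral of the normal component over a unit hemisphere, which is $\Vol(B^{n-1})$. The total mass of $T^1P$ is $\Vol(S^{n-1})\Vol(P)$. This gives the value of the last integral.
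\end{proof}

\subsection{Proof of Proposition~\ref{prop:homog}}\label{ss:homog}
For $\la\in\Lambda$, put $c(\la,\eta)=\kappa_\eta(o,\la^{-1}o)$. This is a continuous cocycle:
\[ c(\la'\la,\eta)=c(\la,\eta)+c(\la',\la\eta). \]
The number $\theta(\la\eta)$ is the value of $\Theta$ at the vector which points from $\la^{-1}o$ to $\eta$. By Lemma~\ref{lem:normal}(2), $\theta(\la\eta)=(1+o(1))e^{c(\la,\eta)}\theta(\eta)$ as $\eta$ tends to $\partial H$.

The wall $H$ does not contribute to $b_\eta(\la^{-1}o,o)$, since it contains both points. By \eqref{eq:sigma}, this bounded function of $\eta$ therefore extends continuously at $\sigma$-almost every point of $\partial H$. Passing to the limit in \eqref{eq:conformal}, we get, for $\varphi$ continuous with compact support,
\[ \int\varphi\,d\bnu=\int\varphi\big(\la\eta,e^{c(\la,\eta)}y\big)\,e^{b_\eta(\la^{-1}o,o)}\,d\bnu(\eta,y). \]
As $\sigma$ is quasi-invariant, it follows that for $\sigma$-almost every $\eta$,
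\begin{equation}\label{eq:equiv}
\bnu_{\la\eta}\ \text{ is a positive multiple of }\ S_{c(\la,\eta)}\bnu_\eta .
\end{equation}

If $n=2$, we apply this to $\la_0$ at its two fixed points, where $c(\la_0,\eta)=\pm\ell$. It shows that $S_\ell\bnu_\eta$ is a multiple of $\bnu_\eta$. By \eqref{eq:disint}, $S_{j\ell}\bnu_\eta([-1,1])\asymp1$ for all $j\in\mathbb Z$, so the factor is $1$.

Let $n\ge3$. We use density points and the continuity of a cross-ratio, an idea which comes from the study of mixing and of horospherical foliations (\cite{Bab}, \cite{Ro}). Let $\varphi\ge0$ be a nonzero continuous function with compact support in $(0,\infty)$. By \eqref{eq:disint}, the function $s\mapsto\int\varphi\,d(S_s\bnu_\eta)$ is continuous, bounded and not identically zero. Let $F(\eta,s)$ be its quotient by its supremum. By \eqref{eq:equiv}, for almost every $\eta$,
\begin{equation}\label{eq:F}
F(\la\eta,s)=F(\eta,s+c(\la,\eta))\qquad(\la\in\Lambda,\ s\in\R).
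\end{equation}

Apply Lemma~\ref{lem:zoom}(1) to the map $\eta\mapsto F(\eta,\cdot)$, with values in $C(\R)$ equipped with locally uniform convergence. Fix a point $\eta_0$ for which its conclusion holds, put $F_0=F(\eta_0,\cdot)$, and let $\la_j$ follow $\eta_0$. After passing to a subsequence, $\la_j^{-1}o$ converges to some $\xi\in\partial H$, and $F(\la_j\eta,\cdot)\to F_0$ for almost every $\eta$. Choose $\la\in\Lambda$ with $\la\xi\ne\xi$. By \eqref{eq:F} and the cocycle relation,
\[ F(\la_j\la\eta,s)=F\big(\la_j\eta,\;s+c(\la,\eta)+c(\la_j,\la\eta)-c(\la_j,\eta)\big). \]
For $\eta\ne\xi$ we have $c(\la_j,\eta)+\kappa(\la_j^{-1}o,o)\to(\xi|\eta)_\kappa$. Letting $j\to\infty$, we see that
\[ \tau(\eta)=c(\la,\eta)+(\xi|\la\eta)_\kappa-(\xi|\eta)_\kappa \]
is a period of $F_0$ for almost every $\eta$. The periods of $F_0$ form a closed subgroup of $\R$, the function $\tau$ is continuous, and $\sigma$ has full support. So $\tau(\eta)$ is a period for every $\eta\in\partial H\setminus\{\xi,\la^{-1}\xi\}$.

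Now $\partial H$ is a sphere of dimension at least one, and $\tau(\eta)\to-\infty$ when $\eta$ tends to $\xi$ along an arc. The group of periods thus contains an interval, and $F_0$ is constant.

We have shown that $\int\varphi\,d(S_s\bnu_\eta)$ is independent of $s$ for almost every $\eta$. Using a countable dense family of functions $\varphi$, we conclude that the even measure $\bnu_\eta$ is fixed by all the $S_s$. It is therefore a positive multiple of $|y|^{\alpha-1}dy$. \qed

\begin{thebibliography}{KKW}

\bibitem[Bab]{Bab} M. Babillot, {\it On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002), 61--76.

\bibitem[BCG]{BCG} G. Besson, G. Courtois, S. Gallot, {\it Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

\bibitem[CT]{CT} S. Cantrell, R. Tanaka, {\it The Manhattan curve, ergodic theory of topological flows and rigidity}, arXiv:2104.13451.

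\bibitem[CI]{CI} N. Cavallucci, M. Incerti-Medici, {\it The entropy of Gromov--Thurston manifolds and branched coverings}, arXiv:2608.24220.

\bibitem[CL]{CL} D. Constantine, J.-F. Lafont, {\it Marked length rigidity for Fuchsian buildings}, arXiv:1503.01321.

\bibitem[Coo]{Coo} M. Coornaert, {\it Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem[Dav]{Dav} M. Davis, {\it The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem[Hei]{Hei} J. Heinonen, {\it Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[KN]{KN} I. Kapovich, T. Nagnibeda, {\it The Patterson--Sullivan embedding and minimal volume entropy for outer space}, arXiv:math/0504445.

\bibitem[Kat]{Kat} A. Katok, {\it Entropy and closed geodesics}, Ergodic Theory Dynam. Systems 2 (1982), 339--365.

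\bibitem[KKW]{KKW} A. Katok, G. Knieper, H. Weiss, {\it Formulas for the derivative and critical points of topological entropy for Anosov and geodesic flows}, Comm. Math. Phys. 138 (1991), 19--31.

\bibitem[Kes]{Kes} H. Kesten, {\it Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. 49 (1975), 205--211.

\bibitem[LL]{LL} F. Ledrappier, S. Lim, {\it Volume entropy of hyperbolic buildings}, J. Mod. Dyn. 4 (2010), 139--165; arXiv:0902.1168.

\bibitem[Lim]{Lim} S. Lim, {\it Minimal volume entropy for graphs}, Trans. Amer. Math. Soc. 360 (2008), 5089--5100.

\bibitem[OAI]{OAI} OpenAI, {\it Entropy equality and local symmetry in negative curvature}, preprint, September 2026, github.com/openai/math.

\bibitem[Par]{Par} J. Parkinson, {\it Buildings and Hecke algebras}, J. Algebra 297 (2006), 1--49.

\bibitem[PPS]{PPS} F. Paulin, M. Pollicott, B. Schapira, {\it Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).

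\bibitem[Ro]{Ro} T. Roblin, {\it Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\end{thebibliography}

\end{document}
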